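\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gS}{\mathfrak S}
\newcommand{\rbar}{\overline r}
\newcommand{\sigmabar}{\overline\sigma}
\newcommand{\epsbar}{\overline\varepsilon}
\newcommand{\BT}{\mathrm{BT}}
\DeclareMathOperator{\GL}{GL}
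\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Serre weights and irreducible components]{Serre weights and components of moduli stacks of Galois representations: a local proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and purely local proof of the theorem of Caraiani, Emerton, Gee and Savitt which describes, in terms of Serre weights, the irreducible components of their moduli stack of two-dimensional mod~$p$ Galois representations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of Galois representations}
Fix an odd prime~$p$ and a finite extension $K/\Qp$, with absolute Galois group~$G_K$. Caraiani, Emerton, Gee and Savitt~\cite{CEGS19} define a moduli stack~$\cZ$ of representations $\rbar:G_K\to\GL_2(\Fpbar)$, as the scheme-theoretic image of a stack of Breuil--Kisin modules with tame descent data in a stack of \'etale $\varphi$-modules. They show that the set of Serre weights $W(\rbar)$ can be read off from the components of~$\cZ$ which pass through~$\rbar$. In this paper we give a new proof of their main result \cite[Thm.~1.1.1]{CEGS19}, for all~$K$ and with no genericity hypothesis.

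\begin{thm}\label{thm:main}
The stack $\cZ$ is algebraic, of finite type over~$\Fpbar$, and equidimensional of dimension $[K:\Qp]$. Its $\Fpbar$-points are naturally identified with the representations $\rbar:G_K\to\GL_2(\Fpbar)$ which are not tr\`es ramifi\'ee. There is a bijection $\sigmabar\mapsto\cZ(\sigmabar)$ from the non-Steinberg Serre weights to the irreducible components of~$\cZ$, and the $\Fpbar$-points of $\cZ(\sigmabar)$ are exactly the~$\rbar$ with $\sigmabar\in W(\rbar)$.
\end{thm}

The definitions of $\cZ$ and $W(\rbar)$ are those of~\cite{CEGS19}, and are recalled below. As in \cite[\S5.2]{CEGS19}, the Steinberg weights do not label components of~$\cZ$.

The original proof now occupies the three papers \cite{CEGS22,CEGS24,CEGS25}. It obtains equidimensionality from local models of Shimura varieties and a comparison of versal rings with potentially Barsotti--Tate deformation rings. It then lists the components, by studying families of extensions with descent data and bounding the irreducible locus. To find the points on each component, it shows that the special fibres of the deformation rings are generically reduced, and appeals to the Breuil--M\'ezard conjecture, hence to Taylor--Wiles patching~\cite{GK14} and to the main theorem of~\cite{GLS15}.

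None of these steps appears here. Apart from Galois cohomology and elementary facts about finite flat group schemes, we use only the basic theory of Breuil--Kisin modules (Theorem~\ref{thm:kisin}) and the existence of their moduli stacks (Theorem~\ref{thm:stacks}).

\subsection{The construction}
We reverse the order of the argument: instead of finding the components and then asking for their points, we show directly that the representations with a given Serre weight form an irreducible closed set.

Let $e$ and $f$ be the ramification and inertial degrees of~$K$. Up to twist, a non-Steinberg Serre weight is a tuple $s=(s_i)_{i\in\Z/f\Z}$ of integers in $[0,p-1]$, not all equal to $p-1$. We say that a mod~$p$ Breuil--Kisin module has weight~$s$ if its Frobenius can be given by matrices
\begin{equation}\label{eq:shape}
A_i=B_i\begin{pmatrix}1&0\\0&u^{s_i+1}\end{pmatrix},
\end{equation}
where $B_i$ is integral and $\det B_i$ has $u$-adic valuation $e-1$. These modules are controlled by a tower of $ef$ projective line bundles, so they form an irreducible stack of dimension at most $[K:\Qp]$. Its image in the stack of \'etale $\varphi$-modules is closed, by properness, and $\cZ(\sigmabar)$ is a twist of this image. One family of triangular matrices shows that the $\cZ(\sigmabar)$ are distinct and have dimension exactly $[K:\Qp]$.

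\subsection{Serre weights}
The link with Serre weights is the following criterion (see Section~\ref{subsec:notation} for the terminology).

\begin{thm}\label{thm:criterion}
A representation $\rbar:G_K\to\GL_2(\Fpbar)$ has a crystalline lift of weight~$s$ if and only if it is not tr\`es ramifi\'ee and $\rbar|_{G_{K_\infty}}$ comes from a Breuil--Kisin module of weight~$s$.
\end{thm}

Both directions come from a single estimate. By~\cite{Kis06}, a Breuil--Kisin module in characteristic zero gives a crystalline representation exactly when it carries a connection compatible with Frobenius. We read this compatibility as a recursion, expressing the $i$th component of the connection in terms of the $(i-1)$st, on the closed disc whose radius~$\rho$ is the absolute value of a uniformiser. Pulling back by Frobenius gains a factor~$\rho^{p-1}$, and the Hodge filtration costs a factor~$\rho^{-s_i}$. One circuit of the recursion therefore contributes
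\[
\prod_i\rho^{\,p-1-s_i},
\]
which is less than~$1$ precisely because the weight is not Steinberg. Given a crystalline representation, this bounds its connection, and \eqref{eq:shape} follows. Given~\eqref{eq:shape}, the contraction mapping theorem produces a lift together with its connection. It makes no difference whether $\rbar$ is reducible, or how ramified $K$ is.

The statements which make up Theorem~\ref{thm:criterion} have close precedents. That crystalline representations of weight~$s$ reduce to the form~\eqref{eq:shape} is a consequence of the structure theorem of Gee, Liu and Savitt \cite[\S2]{GLS15}. Following Kisin~\cite{Kis09}, Bartlett \cite{Bar23,Bar24} resolved crystalline deformation spaces in these weights by chains of lattices like ours; see also~\cite{BLL26}. The use of Kisin's monodromy condition as an equation for Frobenius matrices is familiar from~\cite{LLHLM18}.

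Closest of all is the recent work of Pham and Yin~\cite{PY26}, which treats reductive groups and a range of Hodge types containing ours. They construct a mod~$p$ local model diagram for Breuil--Kisin modules satisfying the monodromy condition, prove that $G_{K_\infty}$-stable lattices are $G_K$-stable, and classify lattices by connections over an integral model of the same disc \cite[Props.~1.5--1.7]{PY26}. Our Lemma~\ref{lem:stable} is a special case of the second result, and Propositions~\ref{prop:reduce} and~\ref{prop:lift} can be viewed as a pointwise version of the first for~$\GL_2$. We claim no priority for these statements. Our contribution is their direct proof, which needs no local models, flat closures or $p$-adic formal stacks, together with the deduction of Theorem~\ref{thm:main}.

\subsection{An outline of the paper}
Section~\ref{sec:hodge} contains the estimate just described and its two applications. In Section~\ref{sec:descent} we introduce descent data, pass from $G_{K_\infty}$ to~$G_K$, and prove Theorem~\ref{thm:criterion}. In Section~\ref{sec:stacks} we define the stacks and prove Theorem~\ref{thm:main}. Appendix~\ref{app} collects three standard facts about tr\`es ramifi\'ee representations.

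\subsection{Final comments}
The paper~\cite{CEGS19} proves other results on the way to its main theorem, such as the generic reducedness mentioned above and the geometric Breuil--M\'ezard identities. Our argument bypasses these, and does not reprove them. We work throughout with the definition of $W(\rbar)$ by crystalline lifts adopted in \cite[App.~B]{CEGS19}, and never need its equivalence with the other definitions in the literature.

\subsection{Notation and conventions}\label{subsec:notation}

\subsubsection*{Galois theory}
Let $k$ be the residue field of~$K$, let $q=p^f$, and fix a uniformiser~$\pi$. Our coefficient field is a finite extension $L/\Qp$ with ring of integers~$\cO$, uniformiser~$\varpi$ and residue field~$\F$; we enlarge it whenever convenient. All representations are continuous.

Index the embeddings $\sigma_i:k\to\F$ by $i\in\Z/f\Z$ so that $\sigma_{i+1}^p=\sigma_i$. Let $\omega_i:G_K\to\F^\times$ send $g$ to the image under~$\sigma_i$ of the reduction of $g(\pi^{1/(q-1)})/\pi^{1/(q-1)}$. We write $\varepsilon$ for the cyclotomic character, so that $\epsbar=\prod_i\omega_i^e$ on the inertia group~$I_K$.

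Kummer theory identifies $H^1(G_K,\epsbar)$, with $\Fpbar$-coefficients, with $K^\times\otimes\Fpbar$. We call $\rbar$ \emph{tr\`es ramifi\'ee} if it is a twist of an extension of $1$ by~$\epsbar$ whose class lies outside the hyperplane $\cO_K^\times\otimes\Fpbar$.

\subsubsection*{$p$-adic Hodge theory}
The Hodge--Tate weights of $\varepsilon$ are~$-1$. Given integers $n_\kappa$ indexed by the embeddings $\kappa:K\to L$, a mod~$p$ character has a crystalline lift with Hodge--Tate weights $(n_\kappa)$ if and only if it agrees on~$I_K$ with $\prod_i\prod_{\kappa\mid\sigma_i}\omega_i^{-n_\kappa}$.

From now on, $s=(s_i)$ denotes a tuple of integers in $[0,p-1]$, which are \emph{not all equal to $p-1$} unless we say otherwise. A two-dimensional crystalline representation has \emph{weight~$s$} if for each~$i$ its Hodge--Tate weights are $\{0,s_i+1\}$ at one embedding $\kappa_i$ above~$\sigma_i$, and $\{0,1\}$ at the others.

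\subsubsection*{Serre weights}
These are the representations
\[
\sigmabar=\bigotimes_i(\det{}^{t_i}\otimes\Sym^{s_i}k^2)\otimes_{k,\sigma_i}\Fpbar
\]
of $\GL_2(k)$, where $0\le s_i,t_i\le p-1$ and not all $t_i$ are $p-1$. Here all the $s_i$ may be $p-1$, in which case $\sigmabar$ is \emph{Steinberg}. By definition, $\sigmabar\in W(\rbar)$ if $\rbar$ has a crystalline lift whose Hodge--Tate weights are, for each~$i$, equal to $\{-s_i-t_i,1-t_i\}$ at one embedding above~$\sigma_i$ and to $\{0,1\}$ at the others.

Put $\chi_{\sigmabar}=\prod_i\omega_i^{s_i+t_i}$. The map $\sigmabar\mapsto(s,\chi_{\sigmabar}|_{I_K})$ is a bijection from non-Steinberg weights to pairs consisting of a tuple~$s$ and a mod~$p$ character of~$I_K$ which extends to~$G_K$. Twisting by a crystalline character shows that for such weights
\begin{equation}\label{eq:twist}
\sigmabar\in W(\rbar)\iff\rbar\otimes\chi_{\sigmabar}^{-1}\text{ has a crystalline lift of weight }s.
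\end{equation}

\section{Integral $p$-adic Hodge theory}\label{sec:hodge}
In this section we recall the results of Kisin that we need, and determine the reductions of the Breuil--Kisin modules of weight~$s$ which carry a connection.

\subsection{Breuil--Kisin modules and $\varphi$-modules}
Let $C^\flat$ be the tilt of a completed algebraic closure of~$K$. Choose a compatible system $\pi^\flat\in C^\flat$ of $p$-power roots of~$\pi$, and let $K_\infty$ be the extension of~$K$ that they generate. Let $E(u)$ be the minimal polynomial of~$\pi$ over~$W(k)$, and $E_i\in\cO[u]$ its image under (the lift of)~$\sigma_i$. The roots of~$E_i$ are the $\kappa(\pi)$ with $\kappa\mid\sigma_i$.

If $R$ is $\cO$ or an $\F$-algebra, put $\gS_R=(W(k)\otimes_{\Z_p}R)[[u]]=\prod_iR[[u]]$. It has an $R$-linear endomorphism $\varphi$ which is the Frobenius on $W(k)$ and sends $u$ to~$u^p$. A \emph{Breuil--Kisin module} over~$R$ is a projective $\gS_R$-module~$\gM$, always of rank two, with a semilinear endomorphism~$\varphi$ whose linearisation $\Phi:\varphi^*\gM\to\gM$ has cokernel killed by some~$E(u)^h$. We then say that $\gM$ has \emph{height at most~$h$}. If $R$ is an $\F$-algebra, an \emph{\'etale $\varphi$-module} is a finite projective $\gS_R[1/u]$-module with a semilinear~$\varphi$ for which $\Phi$ is bijective.

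If $R$ is $\cO$ or a field, we may choose bases $\beta_i$ of the components~$\gM_i$, and define the \emph{Frobenius matrices} by $\varphi(\beta_{i-1})=\beta_iA_i$. A change of bases replaces $A_i$ by $X_i^{-1}A_i\varphi(X_{i-1})$, where $\varphi(X)(u)=X(u^p)$.

We identify $u$ with $\pi^\flat$ or with its Teichm\"uller lift. By~\cite{Fon90}, the functor $T(M)=(M\otimes_{k((u))}C^\flat)^{\varphi=1}$ is a tensor equivalence from \'etale $\varphi$-modules over~$\F$ to $\F$-representations of~$G_{K_\infty}$, and $T(M)\otimes_{\F_p}C^\flat=M\otimes_{k((u))}C^\flat$. A module of rank one whose Frobenius matrices have valuations~$n_i$ gives a character equal to $\prod_i\omega_i^{-n_i}$ on inertia. We write $T(\gM)$ for $T(\gM[1/u])$. For $\gM$ over~$\cO$, the same construction with $W(C^\flat)$ gives a free $\cO$-module $T(\gM)$ lifting $T(\gM/\varpi)$.

\begin{defn}\label{defn:weight}
A Breuil--Kisin module over~$\cO$ has \emph{weight~$s$} if each $E_i$ has a root~$\pi_i$ such that $\det A_i$ is a unit multiple of $(u-\pi_i)^{s_i}E_i$ and $A_i(\pi_i)\ne0$.

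A Breuil--Kisin module over $\F$ or $\Fpbar$ has \emph{weight~$s$} if for each~$i$ the valuation of $\det A_i$ is $s_i+e$, and there is a nonzero constant vector~$w_i$ with $A_iw_i\equiv0\pmod{u^{s_i+1}}$.
\end{defn}

The last condition does not depend on the bases, because $\varphi(X)\equiv X(0)\pmod{u^p}$. Choosing bases in which each $w_i$ is the second standard vector gives the form~\eqref{eq:shape}.

\subsection{Connections}
Put $\rho=|\pi|$, and let $\cT$ be the algebra of rigid analytic functions over~$L$ on the closed disc $|u|\le\rho$. We give it the supremum norm, and give a matrix the maximum of the norms of its entries. Elements of $\cO[[u]]$ have norm at most~$1$, and $\|\varphi(x)\|\le\|x\|$. In this section a prime denotes $d/du$.

\begin{defn}
A \emph{connection} on a Breuil--Kisin module over~$\cO$, with chosen bases, is a tuple of matrices $\theta_i\in M_2(\cT)$ such that
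\begin{equation}\label{eq:connection}
\frac{\theta_i}{E_i}=(A_iG_i-A_i')A_i^{-1},\qquad\text{where}\quad G_i=pu^{p-1}\varphi\Bigl(\frac{\theta_{i-1}}{E_{i-1}}\Bigr).
\end{equation}
\end{defn}

This says that $\Phi$ is horizontal for $d+(\theta_i/E_i)\,du$. The function $\varphi(E_{i-1})$ has absolute value~$|p|$ at every point of the disc. Hence $G_i$ lies in $M_2(\cT)$, depends linearly on~$\theta_{i-1}$, and satisfies
\begin{equation}\label{eq:gain}
\|G_i\|\le\rho^{p-1}\|\theta_{i-1}\|.
\end{equation}

Fix a compatible system $\zeta=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$ of primitive $p$-power roots of unity.

\begin{thm}\label{thm:kisin}\leavevmode
\begin{enumerate}
\item Let $T$ be a $G_K$-stable lattice in a two-dimensional crystalline $L$-representation with non-negative Hodge--Tate weights. Then $T|_{G_{K_\infty}}=T(\gM)$ for a unique Breuil--Kisin module $\gM$ over~$\cO$.
\item In this situation, the action of $g\in G_K$ on $T\otimes W(C^\flat)=\gM\otimes W(C^\flat)$ satisfies $(g-1)\gM\subset\gM\otimes u\,\varphi^{-1}([\zeta]-1)W(\cO_{C^\flat})$.
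\item For any Breuil--Kisin module $\gM$ over~$\cO$, the representation $T(\gM)[1/p]$ extends to a crystalline representation~$V$ of~$G_K$ if and only if $\gM$ has a connection. For $\kappa\mid\sigma_i$, the Hodge--Tate weights of~$V$ at~$\kappa$ are then the exponents of the elementary divisors of~$A_i$ at $u=\kappa(\pi)$. In particular, $V$ has weight~$s$ if and only if $\gM$ does.
\item If $\gM$ has height at most~$1$, then $V$ exists, $T(\gM)$ is $G_K$-stable, and $T(\gM)\otimes\varepsilon$ is the Tate module of a $p$-divisible group over~$\cO_K$.
\end{enumerate}
\end{thm}

\begin{proof}
Part~(2) is \cite[Thm.~2.1.12]{Bar20}, and goes back to~\cite{GLS14}. The other parts are the covariant forms of \cite[Thm.~1.2.15, Cor.~1.3.15, \S2.1, Thm.~2.2.7]{Kis06}, with coefficients added by functoriality.

For (3) we must match the definitions. Put $\lambda=\prod_{n\ge0}\varphi^n(E(u)/E(0))$, with components~$\lambda_i$, and write Kisin's operator as $N_\nabla=-u\lambda(d/du+\Gamma)$. His condition is that the $\lambda_i\Gamma_i$ be holomorphic on the open unit disc, and that
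\[
\Gamma_i=\bigl(pu^{p-1}A_i\varphi(\Gamma_{i-1})-A_i'\bigr)A_i^{-1}.
\]
As $\lambda_i/E_i\in\cT^\times$, such a~$\Gamma$ gives a connection $\theta_i=E_i\Gamma_i$. Conversely, given a connection, this formula extends $\Gamma_i=\theta_i/E_i$ meromorphically to the discs $|u|\le\rho^{1/p^n}$, by induction on~$n$. Since $A_i^{-1}$ has no poles in $|u|>\rho$ and $\varphi(\lambda)$ divides~$\lambda$, the same induction shows that $\lambda_i\Gamma_i$ is holomorphic.
\end{proof}

\subsection{Reduction modulo $p$}\label{subsec:reduce}
Fix an index~$i$ and a root $\pi_i$ of~$E_i$, and put $\delta=u-\pi_i$. Each $x\in\cT$ has an expansion $x=\sum c_n\delta^n$, with $\|x\|=\max|c_n|\rho^n$. Define
\[
Qx=\sum_{n\ge s_i}c_n\delta^{n-s_i},\qquad Jx=\sum_{n<s_i}\frac{c_n}{n+1}\delta^{n+1},
\]
so that $x=(Jx)'+\delta^{s_i}Qx$. The operator $Q$ preserves $\cO[[u]]=\cO[[\delta]]$. Since $s_i\le p-1$, the denominators in~$J$ are units, and
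\begin{equation}\label{eq:loss}
\|Qx\|\le\rho^{-s_i}\|x\|,\qquad\|Jx\|\le\rho\|x\|,\qquad Jx\in\varpi\cO[u]\ \text{ if }\|x\|\le\rho^{p-1}.
\end{equation}

\begin{prop}\label{prop:reduce}
If a Breuil--Kisin module $\gM$ over~$\cO$ has weight~$s$ and has a connection, then $\gM/\varpi$ has weight~$s$.
\end{prop}

\begin{proof}
The matrix $A_i^*=\delta^{s_i}E_iA_i^{-1}$ has entries in $\cO[[u]]$, and \eqref{eq:connection} gives
\[
\theta_i=Q(\delta^{s_i}\theta_i)=Q(A_iG_iA_i^*)-Q(A_i'A_i^*).
\]
The last term has entries in $\cO[[u]]$. By \eqref{eq:gain} and~\eqref{eq:loss}, therefore,
\[
\|\theta_i\|\le\max\bigl(1,\rho^{\,p-1-s_i}\|\theta_{i-1}\|\bigr).
\]
Apply this $f$ times. Since $\prod_i\rho^{\,p-1-s_i}<1$, we find that $\|\theta_i\|\le1$, and so $\|G_i\|\le\rho^{p-1}$, for all~$i$.

Now fix~$i$, and choose a primitive vector $w_0\in\cO^2$ with $A_i(\pi_i)w_0=0$. The map $w\mapsto w_0-J(G_iw)$ is a contraction of the unit ball of~$\cT^2$. Its fixed point~$w$ lies in $w_0+\varpi\cO[u]^2$ by~\eqref{eq:loss}, and satisfies $w(\pi_i)=w_0$ and $w'+G_iw\equiv0\pmod{\delta^{s_i}}$. Thus $z=A_iw$ vanishes at~$\pi_i$, and
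\[
z'+(\theta_i/E_i)z=A_i(w'+G_iw)\equiv0\pmod{\delta^{s_i}}.
\]
Let $N$ be the residue of $\theta_i/E_i$ at~$\pi_i$. If $z$ vanished there to exact order~$n$ with $1\le n\le s_i$, the coefficient of $\delta^{n-1}$ would show that $-n$ is an eigenvalue of~$N$. But \eqref{eq:connection} gives $NA_i(\pi_i)=0$, so that $N$ is singular. It also gives
\[
\tr(\theta_i/E_i)=\tr G_i-(\det A_i)'/\det A_i,
\]
so that $\tr N=-(s_i+1)$. The eigenvalues of~$N$ are thus $0$ and $-(s_i+1)$. It follows that $z\in\delta^{s_i+1}\cO[[u]]^2$, and so $A_iw_0\equiv0\pmod{(\varpi,u^{s_i+1})}$. The condition on $\det A_i$ is clear.
\end{proof}

\subsection{Lifting to characteristic zero}
For the converse, we solve for the Frobenius matrices and the connection at the same time.

\begin{prop}\label{prop:lift}
Every Breuil--Kisin module of weight~$s$ over~$\F$ lifts to a Breuil--Kisin module of weight~$s$ over~$\cO$ which has a connection.
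\end{prop}

\begin{proof}
Write the Frobenius matrices as $\overline B_i\diag(1,u^{s_i+1})$, as in~\eqref{eq:shape}. Choose a root $\pi_i$ of each~$E_i$, and use the notation of Section~\ref{subsec:reduce}. Up to invertible factors on either side, $\overline B_i$ is $\diag(u^a,u^b)$ with $a+b=e-1$. By sharing the linear factors of $E_i/\delta$ between the two diagonal entries, we lift $\overline B_i$ to a matrix $B_i$ over $\cO[[u]]$ whose determinant is a unit multiple of $E_i/\delta$. Then $B_i^*=(E_i/\delta)B_i^{-1}$ has entries in $\cO[[u]]$. We look for a lift of the form
\[
A_i=B_iC_i,\qquad C_i=\begin{pmatrix}1&y_i\\0&\delta^{s_i+1}\end{pmatrix},\qquad y_i\in\varpi\cO[u].
\]
Any such matrices define a lift of weight~$s$, since $B_i(\pi_i)\in\GL_2(L)$.

Suppose given $\theta_{i-1}$ in the unit ball of $M_2(\cT)$, and define $G_i=(g_{jl})$ as in~\eqref{eq:connection}, so that $\|G_i\|\le\rho^{p-1}$. Put
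\[
F(y)=g_{12}+(g_{22}-g_{11})y-g_{21}y^2.
\]
The map $y\mapsto JF(y)$ is a contraction of the unit ball of~$\cT$; let $y_i$ be its fixed point. Then $\|F(y_i)\|\le\rho^{p-1}$, so $y_i\in\varpi\cO[u]$ by~\eqref{eq:loss}. Moreover $F(y_i)-y_i'=\delta^{s_i}QF(y_i)$, and so multiplying out gives
\[
H_i:=\delta\,(C_iG_i-C_i')C_i^{-1}=
\begin{pmatrix}\delta(g_{11}+y_ig_{21})&QF(y_i)\\ \delta^{s_i+2}g_{21}&\delta(g_{22}-y_ig_{21})-(s_i+1)\end{pmatrix}.
\]
This lies in the unit ball of $M_2(\cT)$, by~\eqref{eq:loss}. For this choice of~$y_i$, the $i$th equation~\eqref{eq:connection} reads
\[
\theta_i=(B_iH_i-\delta B_i')B_i^*.
\]
Denote the right hand side by $\Psi_i(\theta_{i-1})$. Thus $\Psi_i$ maps the unit ball to itself.

If we change $G_i$ by a matrix of norm~$\eta$, and $y_i$ consequently changes by an element of norm~$\eta_1$, then $F(y_i)$ changes by at most $\max(\eta,\eta_1)$. Hence $\eta_1\le\rho\max(\eta,\eta_1)$, so that $\eta_1\le\eta$, and $H_i$ changes by at most $\rho^{-s_i}\eta$. By~\eqref{eq:gain}, the map $\Psi_i$ is therefore Lipschitz with constant $\rho^{\,p-1-s_i}$. It follows that $\Psi_f\circ\dots\circ\Psi_1$ is a contraction. Its fixed point~$\theta_0$ determines all the $\theta_i$ and~$y_i$, and these satisfy~\eqref{eq:connection} for every~$i$.
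\end{proof}

\section{Tame descent data and Galois representations}\label{sec:descent}
Proposition~\ref{prop:lift} controls only a $G_{K_\infty}$-stable lattice. In this section we pass to~$G_K$, using the modules with descent data which appear in the definition of~$\cZ$.

\subsection{Breuil--Kisin modules with descent data}
Let $K_2/K$ be the unramified quadratic extension, with residue field~$k'$. Put $m=q^2-1$, $K'=K_2(\pi^{1/m})$, $K'_\infty=K'K_\infty$ and $\Delta=\Gal(K'/K)=\Gal(K'_\infty/K_\infty)$. Breuil--Kisin modules for $K'$ and its uniformiser $\pi^{1/m}$ are modules over $\gS'_R=(W(k')\otimes R)[[u^{1/m}]]$, a ring on which $\Delta$ acts. (The variable called $u$ in~\cite{CEGS19} is our~$u^{1/m}$.) The Eisenstein polynomial is still $E(u)$, viewed as a polynomial in~$u^{1/m}$.

\begin{defn}[{\cite[\S3.5]{CEGS19}}]
For an $\F$-algebra~$R$, let $\cC^{\BT}(R)$ be the groupoid of Breuil--Kisin modules $\gN$ over $\gS'_R$ of height at most~$1$, with a semilinear action of~$\Delta$ commuting with~$\varphi$, which satisfy the \emph{strong determinant condition}. This requires that for each character~$\xi$ of the inertia subgroup of~$\Delta$, the determinant of $a\in\cO_{K_2}$ on the $\xi$-isotypic part of $\im\Phi/u^e\gN$ be equal to $N_{K_2/\Qp}(a)$, as a polynomial function of~$a$.
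\end{defn}

If $R$ is a field then $\pi$ acts nilpotently, so the condition just says that the $\xi$-isotypic part of each of the $2f$ components of $\im\Phi/u^e\gN$ has dimension~$e$. Summing over~$\xi$, we see that
\begin{equation}\label{eq:det}
\text{each Frobenius matrix of $\gN$ has determinant $u^e$ times a unit.}
\end{equation}
The extension $\gS'_R[1/u]$ of $\gS_R[1/u]$ is Galois with group~$\Delta$. Taking $\Delta$-invariants therefore identifies \'etale $\varphi$-modules for~$K'$ with descent data with \'etale $\varphi$-modules for~$K$, compatibly with~$T$.

The following rescaling is of a kind used, for $K$ unramified, in \cite{LLHLM18,BBH24}. Put
\[
\gamma_i=\frac{s_i+ps_{i-1}+\dots+p^{f-1}s_{i-f+1}}{q-1},\qquad\text{so that}\quad p\gamma_{i-1}-\gamma_i=s_i,\quad0\le\gamma_i<1.
\]

\begin{lem}\label{lem:rescale}
Let $\gM$ be a Breuil--Kisin module of weight~$s$ over~$\F$, with bases $\beta_i$ as in~\eqref{eq:shape}. Put $D_i=\diag(1,u^{-\gamma_i})$. Then the $\gS'_\F$-span $\gN$ of the $\beta_iD_i$ is an object of $\cC^{\BT}(\F)$, and $\gN[1/u]^\Delta=\gM[1/u]$.
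\end{lem}

\begin{proof}
The lattice $\gN\subset\gS'_\F[1/u]\otimes\gM$ is $\Delta$-stable. Its Frobenius matrices are
\[
D_i^{-1}A_i\varphi(D_{i-1})=\diag(1,u^{\gamma_i})\,B_i\,\diag(1,u^{1-\gamma_i}).
\]
These are integral and satisfy~\eqref{eq:det}, so $\gN$ has height at most~$1$.

Consider one of the $2f$ components. As $p\gamma_{i-1}\equiv\gamma_i\pmod\Z$, inertia acts through the same two characters on the chosen bases of $\varphi^*\gN$ and of~$\gN$. We thus obtain $\F[[u]]$-bases of their $\xi$-isotypic parts by multiplying both bases by the same diagonal matrix. The map induced by~$\Phi$ on these parts therefore has determinant of valuation~$e$, and the $\xi$-isotypic part of $\im\Phi/u^e\gN$ has dimension $2e-e=e$.
\end{proof}

\subsection{Extending Galois actions}
Normalise the valuation $v$ on $C^\flat$ by $v(u)=1$, and put $c=e/(p-1)$, so that $v(\zeta-1)=pc$. Extend $v$ to $C^\flat\otimes_{\F_p}\F$, and to matrices, by taking the minimum over coordinates in an $\F_p$-basis of~$\F$ and over entries.

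Let $\gN$ be a Breuil--Kisin module over~$\gS'_\F$, with basis~$\beta$ and Frobenius matrix~$A$ over~$\gS'_\F$. An extension of $T(\gN)$ to a representation of $G_{K'}$ gives a semilinear action on $\gN\otimes C^\flat$, say $g(\beta)=\beta X_g$. Call the extension \emph{small} if $v(X_g-1)>c$ for all $g\in G_{K'}$. This does not depend on~$\beta$, because $g$ multiplies $u^{1/m}$ by a power of~$\zeta$. The uniqueness argument below is a standard one (\emph{cf}.~\cite{CL11,GLS14}).

\begin{lem}\label{lem:small}
If $\gN$ satisfies~\eqref{eq:det}, then $T(\gN)$ has a unique small extension to~$G_{K'}$. Its twist by~$\epsbar$ is the generic fibre of a finite flat group scheme over~$\cO_{K'}$.
\end{lem}

\begin{proof}
Using elementary divisors, as at the start of the proof of Proposition~\ref{prop:lift}, lift $A$ to a matrix over~$\gS'_\cO$ whose determinant is a unit multiple of~$E(u)$. This gives a lift of $\gN$ of height at most~$1$. Parts (4) and~(2) of Theorem~\ref{thm:kisin}, applied to~$K'$, provide an extension whose twist is finite flat, and for which $v(X_g-1)\ge1/m+c$.

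Since $g$ commutes with~$\varphi$, we have $X_g\,g(A)=A\,\varphi(X_g)$. The difference~$Y$ between the matrices $X_g$ of two small extensions therefore satisfies $Y=A\varphi(Y)g(A)^{-1}$, whence $v(Y)\ge pv(Y)-e$. As $v(Y)>c$, this forces $Y=0$.
\end{proof}

\begin{cor}\label{cor:extend}
If $\gN\in\cC^{\BT}(\F)$, then $T(\gN[1/u]^\Delta)$ extends to a representation of~$G_K$.
\end{cor}

\begin{proof}
The action of $G_{K_\infty}$ on $\gN\otimes C^\flat$ preserves~$\gN$, on which it is given by the descent data. Conjugation by $G_{K_\infty}$ thus takes the small extension to a small extension, and so fixes it. Since $G_K=G_{K'}G_{K_\infty}$ and $G_{K'}\cap G_{K_\infty}=G_{K'_\infty}$, the actions of $G_{K'}$ and $G_{K_\infty}$ combine to give an action of~$G_K$.
\end{proof}

\begin{cor}\label{cor:onlyif}
If $\rbar$ has a crystalline lift of weight~$s$, then $\rbar|_{G_{K_\infty}}\cong T(\gM)$ for a Breuil--Kisin module $\gM$ of weight~$s$ over~$\F$, and $\rbar$ is not tr\`es ramifi\'ee.
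\end{cor}

\begin{proof}
Let $\gM$ be the reduction of the Breuil--Kisin module of the lift. It has weight~$s$ by Theorem~\ref{thm:kisin} and Proposition~\ref{prop:reduce}. Let $\beta=(\beta_i)$, $D=(D_i)$ and $\gN$ be as in Lemma~\ref{lem:rescale}. By Theorem~\ref{thm:kisin}(2), each $g\in G_{K'}$ acts on~$\beta$ by a matrix~$X$ with $v(X-1)\ge1+c$. It acts on $\beta D$ by the product of $D^{-1}XD$ and $D^{-1}g(D)$, and
\[
v(D^{-1}XD-1)\ge1+c-\max_i\gamma_i>c,\qquad v(D^{-1}g(D)-1)\ge pc>c.
\]
Thus $\rbar|_{G_{K'}}$ is the small extension of $T(\gN)$, and we conclude by Lemmas~\ref{lem:small} and~\ref{lem:flat}.
\end{proof}

\subsection{Crystalline lifts}
We can now remove the distinction between the two kinds of stable lattice.

\begin{lem}\label{lem:stable}
Every $G_{K_\infty}$-stable lattice $T$ in a crystalline representation of weight~$s$ is $G_K$-stable.
\end{lem}

\begin{proof}
Let $T_0$ be a minimal $G_K$-stable lattice containing~$T$. If $T\ne T_0$, then the image of~$T$ in $T_0/\varpi$ is a $G_{K_\infty}$-stable line. By Corollary~\ref{cor:onlyif} and Lemma~\ref{lem:restrict}(1), this line is $G_K$-stable. Then $T+\varpi T_0$ contradicts the minimality of~$T_0$.
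\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One direction is Corollary~\ref{cor:onlyif}. For the other, Proposition~\ref{prop:lift} and Theorem~\ref{thm:kisin}(3) give a $G_{K_\infty}$-stable lattice~$T$ lifting $\rbar|_{G_{K_\infty}}$ in a crystalline representation of weight~$s$. It is $G_K$-stable by Lemma~\ref{lem:stable}, and $T/\varpi$ is not tr\`es ramifi\'ee by Corollary~\ref{cor:onlyif}. Hence $T/\varpi\cong\rbar$, by Lemma~\ref{lem:restrict}(2).
\end{proof}

\section{Moduli stacks and their irreducible components}\label{sec:stacks}
We now turn to the geometry. Our stacks are defined over a finite field, and we work with their base changes to~$\Fpbar$.

\subsection{Scheme-theoretic images}
Let $\cR$ be the stack of \'etale $\varphi$-modules of rank two, and $\cC_h$ the stack of Breuil--Kisin modules of height at most~$h$, both on $\F$-algebras. Put $\Lambda=\Fpbar[[u]]^2$, and let $\Gr_h$ be the projective scheme of $f$-tuples of lattices $\Lambda\subset\Lambda_i\subset u^{-eh}\Lambda$. The following is due to Pappas and Rapoport \cite[Thm.~0.1 and its proof]{PR09} and to Emerton and Gee \cite[Thms.~5.4.9, 5.4.11, 5.4.20]{EG21}.

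\begin{thm}\label{thm:stacks}\leavevmode
\begin{enumerate}
\item The stack $\cR$ is an increasing union of closed substacks which are algebraic and of finite type. Its diagonal is affine and of finite presentation.
\item The morphism $\cC_h\to\cR$, $\gM\mapsto\gM[1/u]$, is representable and proper.
\item For $n$ large, let $\cG$ be the smooth connected group $\GL_2(\Fpbar[u]/u^n)^f$, and let $Y$ classify tuples $(A_i)$ of Frobenius matrices of height at most~$h$, modulo left multiplication by matrices congruent to~$1$ modulo~$u^n$. Then $(A_i)\mapsto(A_i^{-1}\Lambda)$ makes $Y$ a $\cG$-torsor over~$\Gr_h$, and $\cC_h=[Y/\cG]$, where $\cG$ now acts by change of bases.
\end{enumerate}
\end{thm}

In particular, every $\Fpbar$-point of $\cR$ or $\cC_h$ is defined over a finite field, so that the results of the previous sections apply to it.

\begin{defn}[{\cite[\S3.9]{CEGS19}}]
The stack $\cZ$ is the scheme-theoretic image of the morphism $\cC^{\BT}\to\cR$, $\gN\mapsto\gN[1/u]^\Delta$.
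\end{defn}

The next proposition is formal, and its proof is essentially that of \cite[\S3.1]{CEGS19}.

\begin{prop}\label{prop:algebraic}
The stack $\cZ$ is a closed substack of~$\cR$, algebraic and of finite type. Its $\Fpbar$-points are the images of those of~$\cC^{\BT}$.
\end{prop}

\begin{proof}
Let $\cC_1'\to\cR'$ be the analogue of $\cC_1\to\cR$ for~$K'$. The fibre of $\cR\to\cR'$ over a module~$M$ classifies descent data on~$M$, so it is closed in $\prod_{g\in\Delta}\Isom(g^*M,M)$. Thus $\cR\to\cR'$ is affine and of finite type. It follows that $\cR\times_{\cR'}\cC'_1$ is algebraic and of finite type, as well as representable and proper over~$\cR$. The group $\Delta$ acts on it over~$\cR$, by moving the lattice. The fixed locus is closed by separatedness, and the strong determinant condition cuts out $\cC^{\BT}$ as a closed substack of this locus.

Thus $\cC^{\BT}$ is of finite type, and proper over~$\cR$. It maps into one of the closed substacks of Theorem~\ref{thm:stacks}(1), and $\cZ$ is its scheme-theoretic image there in the usual sense \cite[Prop.~3.2.31]{EG21}. By properness, $\cC^{\BT}\to\cZ$ is surjective.
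\end{proof}

\subsection{Breuil--Kisin modules of fixed weight}
The closedness and irreducibility of the locus of a Serre weight will come from the following observation.

\begin{prop}\label{prop:closed}
There is a reduced and irreducible closed substack $\cZ_s\subset\cR$, of finite type and of dimension at most~$ef$, whose $\Fpbar$-points are the modules $\gM[1/u]$ with $\gM$ of weight~$s$.
\end{prop}

\begin{proof}
We take $h=p$ in Theorem~\ref{thm:stacks}, noting that $s_i+e\le ep$. By Definition~\ref{defn:weight}, a tuple $(A_i)$ has weight~$s$ exactly when each $A_i^{-1}\Lambda$ contains, with colength $e-1$, a lattice
\[
\Lambda+\Fpbar[[u]]\,u^{-s_i-1}w_i,\qquad[w_i]\in\mathbf P^1(\Fpbar).
\]
To produce such a lattice $A_i^{-1}\Lambda$, we choose~$[w_i]$ and then enlarge by length one, $e-1$ times over. Each choice is a point of a projective line. The resulting tuples therefore form the image in $\Gr_p$ of a tower of $ef$ $\mathbf P^1$-bundles, which is closed, irreducible and of dimension at most~$ef$.

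Let $Y_s\subset Y$ be the reduced preimage of this set. It is irreducible, of dimension at most $ef+\dim\cG$, and stable under change of bases. Take $\cZ_s$ to be the scheme-theoretic image of $[Y_s/\cG]$ under the representable proper morphism $\cC_p\to\cR$.
\end{proof}

\begin{defn}
If $\sigmabar$ is a non-Steinberg Serre weight, with associated tuple~$s$, we let $\cZ(\sigmabar)$ be the image of $\cZ_s$ under the automorphism of~$\cR$ given by tensoring with the \'etale $\varphi$-module of~$\chi_{\sigmabar}$.
\end{defn}

\subsection{A family of extensions}
As in \cite[\S4]{CEGS19}, the generic points are extensions of characters, but we need only one explicit family of them. Put $h_i=s_i+e$. Let $P(a,b,x)$ be the \'etale $\varphi$-module with Frobenius matrices
\[
\begin{pmatrix}a_i&x_i\\0&b_iu^{h_i}\end{pmatrix}.
\]
Here $a_0=a$ and $b_0=b$ are distinct elements of~$\Fpbar^\times$, the other $a_i$ and $b_i$ are~$1$, and $x_i$ is a linear combination of $u^{s_i+1},\dots,u^{s_i+e}$. These matrices have the form~\eqref{eq:shape}.

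\begin{lem}\label{lem:family}
Suppose that $x\ne0$. Then $P(a,b,x)$ is a nonsplit extension, and every isomorphism $P(a',b',x')\to P(a,b,x)$ is given by one constant matrix $\diag(\mu,\nu)$, with $(a',b',x')=(a,b,\nu x/\mu)$.
\end{lem}

\begin{proof}
First consider an isomorphism with triangular matrices $\left(\begin{smallmatrix}\mu_i&z_i\\0&\nu_i\end{smallmatrix}\right)$. The relations $a_i'\mu_i=a_i\varphi(\mu_{i-1})$ force $a'=a$ and make the $\mu_i$ equal to a single constant~$\mu$. Likewise $b'=b$ and $\nu_i=\nu$. The remaining relation is
\[
a_i\varphi(z_{i-1})-b_iu^{h_i}z_i=\mu x_i'-\nu x_i,
\]
whose right hand side has terms only in degrees $1,\dots,h_i$.

Suppose that $z\ne0$, and let $z_{i-1}$ have the least valuation~$l$. If $l\le0$, then the left hand side has a nonzero term of degree $pl\le0$. So $l>0$. Consequently a term of any degree~$n$ in any~$z_i$ must be cancelled by a term of degree $(n+h_i)/p$ in~$z_{i-1}$, with $b_i/a_i$ times its coefficient. After $f$ steps we find a term of~$z_i$ of degree $(n+n_0)/q$, with $b/a$ times the original coefficient, where $n_0$ does not depend on~$n$. The iterates of $n$ under $n\mapsto(n+n_0)/q$ can all be integers only if $n$ is the fixed point, and then $b/a=1$. This is a contradiction, so $z=0$.

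Taking $x'=0$ shows that $P(a,b,x)$ is nonsplit. It therefore has only one \'etale $\varphi$-submodule of rank one, and so every isomorphism is triangular.
\end{proof}

\begin{prop}\label{prop:dimension}
The stacks $\cZ(\sigmabar)$ have dimension $[K:\Qp]$, and are pairwise distinct.
\end{prop}

\begin{proof}
The triples $(a,b,x)$ with $x\ne0$ form a variety~$U$ of dimension $ef+2$, which maps to~$\cZ_s$. By Lemma~\ref{lem:family}, each nonempty fibre $U\times_{\cZ_s}\operatorname{Spec}\Fpbar$ receives a bijective morphism from~$\Gm^2$, so has dimension~$2$. Pulling back to a smooth chart of~$\cZ_s$, we see that the closure of the image of~$U$ has dimension~$ef$. By Proposition~\ref{prop:closed}, this closure is~$\cZ_s$. The image is constructible, so it contains a dense open subset.

Thus $\cZ(\sigmabar)$ has dimension~$ef$, and has a dense open subset consisting of nonsplit extensions whose sub and quotient are given on inertia by $\chi_{\sigmabar}$ and $\chi_{\sigmabar}\epsbar^{-1}\prod_i\omega_i^{-s_i}$ respectively. This ordered pair determines~$\sigmabar$, because not all $s_i$ are $p-1$.
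\end{proof}

\subsection{Irreducible components}
It remains to see that the $\cZ(\sigmabar)$ lie in~$\cZ$ and cover it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stack $\cZ$ is algebraic and of finite type by Proposition~\ref{prop:algebraic}. By Lemma~\ref{lem:restrict}(2), restriction to $G_{K_\infty}$ identifies the set~$S$ of isomorphism classes of $\rbar$ which are not tr\`es ramifi\'ee with a set of $\Fpbar$-points of~$\cR$. By Theorem~\ref{thm:criterion}, Proposition~\ref{prop:closed} and~\eqref{eq:twist}, for each non-Steinberg weight we have
\begin{equation}\label{eq:points}
S\cap\cZ(\sigmabar)(\Fpbar)=\{\rbar:\sigmabar\in W(\rbar)\}.
\end{equation}
We claim that
\[
\cZ(\Fpbar)\subset S\subset\bigcup_{\sigmabar}\cZ(\sigmabar)(\Fpbar)\subset\cZ(\Fpbar).
\]
The first inclusion follows from Corollary~\ref{cor:extend} and Lemma~\ref{lem:restrict}(2), and the second from Lemma~\ref{lem:exists} and~\eqref{eq:points}.

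For the third, $\cZ_s(\Fpbar)\subset\cZ(\Fpbar)$ by Lemma~\ref{lem:rescale}, so it is enough to see that $\cZ(\Fpbar)$ is stable under twisting. Given an \'etale $\varphi$-module of rank one whose Frobenius matrices have valuations~$n_i$, solve $p\alpha_{i-1}-\alpha_i=n_i$ with $\alpha_i\in\frac1{q-1}\Z$. Multiplying its basis by the $u^{-\alpha_i}$ gives a $\Delta$-stable $\gS'_\F$-lattice on which $\Phi$ is bijective. Tensoring with this lattice only permutes the isotypic parts in the strong determinant condition, so it preserves $\cC^{\BT}(\F)$. This proves the claim.

Thus $\cZ(\Fpbar)=S$, and the underlying space of~$\cZ$ is the union of the finitely many irreducible closed sets~$\cZ(\sigmabar)$. By Proposition~\ref{prop:dimension} these are distinct and all have dimension $[K:\Qp]$, so they are its irreducible components. Their $\Fpbar$-points all lie in~$S$, and so are given by~\eqref{eq:points}.
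\end{proof}

\appendix

\section{Serre weights and tr\`es ramifi\'ee representations}\label{app}
The results of this appendix are well known. We include proofs to make clear that they are elementary and local.

\subsection{Restriction to subgroups}
We use the following fact from Galois cohomology \cite[Lem.~5.4.2]{GLS15}. For a character $\chi:G_K\to\Fpbar^\times$, the restriction map $H^1(G_K,\chi)\to H^1(G_{K_\infty},\chi)$ is injective unless $\chi=\epsbar$, in which case its kernel is spanned by the Kummer class of~$\pi$.

\begin{lem}\label{lem:restrict}
Let $\rbar:G_K\to\GL_2(\Fpbar)$ be a representation.
\begin{enumerate}
\item If $\rbar$ is not tr\`es ramifi\'ee, every $G_{K_\infty}$-stable line in~$\rbar$ is $G_K$-stable.
\item Up to isomorphism, $\rbar|_{G_{K_\infty}}$ has exactly one extension to~$G_K$ which is not tr\`es ramifi\'ee.
\end{enumerate}
\end{lem}

\begin{proof}
Semisimple representations factor through the tame quotient of~$G_K$, onto which $G_{K_\infty}$ surjects. They are therefore determined by their restrictions, and acquire no new stable lines. In particular, $\rbar$ is irreducible if and only if its restriction is, and we need only consider extensions of two fixed characters. The line spanned by~$\pi$ is a complement to $\cO_K^\times\otimes\Fpbar$ in $K^\times\otimes\Fpbar$. Hence, for any~$\chi$, restriction maps the space of classes which are not tr\`es ramifi\'ee isomorphically onto the image of $H^1(G_K,\chi)$. This gives~(2). It also shows that such an extension stays nonsplit if it is nonsplit, which gives~(1).
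\end{proof}

\begin{lem}\label{lem:flat}
If a twist of $\rbar|_{G_{K'}}$ is the generic fibre of a finite flat group scheme over~$\cO_{K'}$, then $\rbar$ is not tr\`es ramifi\'ee.
\end{lem}

\begin{proof}
Suppose otherwise. Pass to a tame extension $K''/K'$ over which the twisting character and the diagonal characters of~$\rbar$ are trivial. This multiplies valuations by an integer prime to~$p$. So $\rbar|_{G_{K''}}$ has an $\F_p$-subquotient which is an extension of $\Z/p\Z$ by~$\mu_p$ whose Kummer class has valuation prime to~$p$. Taking scheme-theoretic closures, we realise it as the generic fibre of an extension $0\to H_1\to H\to H_2\to0$ of finite flat group schemes. The identification of the generic fibre of~$H_2$ extends to a morphism $\Z/p\Z\to H_2$, and by Cartier duality we likewise have $H_1\to\mu_p$. Pulling back and pushing out shows that the class lies in $H^1_{\mathrm{fppf}}(\cO_{K''},\mu_p)=\cO_{K''}^\times\otimes\F_p$, a contradiction.
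\end{proof}

\subsection{Existence of Serre weights}
The lifts needed here are built from characters.

\begin{lem}\label{lem:exists}
If $\rbar$ is not tr\`es ramifi\'ee, then $W(\rbar)$ contains a non-Steinberg weight.
\end{lem}

\begin{proof}
By~\eqref{eq:twist}, it is enough to find a crystalline lift of some weight~$s$ of some twist of~$\rbar$.

If $\rbar$ is reducible, twist it to be an extension of $\chi^{-1}$ by~$1$, and choose~$s$ with $\chi=\epsbar\prod_i\omega_i^{s_i}$ on~$I_K$. Lift $\chi$ to a crystalline character~$\psi$ with Hodge--Tate weight $-s_i-1$ at one embedding above each~$\sigma_i$, and $-1$ at the others. If $\chi\ne\epsbar$, then $H^2(G_K,\cO(\psi))=0$ by local duality, so the class of~$\rbar$ lifts to $H^1(G_K,\cO(\psi))$. The lift is crystalline, because $H^1_f(G_K,L(\psi))$ and $H^1(G_K,L(\psi))$ both have dimension $[K:\Qp]$. If $\chi=\epsbar$, then $s=0$ and we take $\psi=\varepsilon$. The class of~$\rbar$ then lifts to an $\cO$-linear combination of Kummer classes of units, which is crystalline. (See \cite[\S3]{BK90} for both facts.)

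If $\rbar$ is irreducible, it is induced from a character of $G_{K_2}$ whose restriction to inertia is the $n$th power of a fixed fundamental character of level~$2f$. Here $q+1\nmid n$, and the class of $n$ modulo $q+1$ determines $\rbar$ up to twist. Consider the crystalline characters $\psi$ of $G_{K_2}$ for which $\Ind\psi$ has some weight~$s$. For each embedding of~$K$, we may place the nonzero Hodge--Tate weight at either of its two extensions to~$K_2$. Since $q\equiv-1\pmod{q+1}$, the reductions of these~$\psi$ realise all the classes
\[
\sum_{j=0}^{f-1}p^j(\pm r_j\underbrace{\pm1\pm\dots\pm1}_{e-1})\pmod{q+1},
\]
with arbitrary signs, and with $r_j\in[1,p]$ not all equal to~$p$.

Put $n_1=e(q-1)/(p-1)$. Taking all signs positive gives $n_1,\dots,n_1+q-2$, which misses only $n_1-2$ and $n_1-1$. For these, start with all $r_j=1$ and all signs positive. Changing the sign of~$r_0$ gives $n_1-2$. If $e>1$, we obtain $n_1-1$ by taking $r_0=2$ and changing one of the other signs with $j=0$. If $f>1$, we obtain it by taking $r_0=p$ with a minus sign, and $r_1=2$. If $e=f=1$, then $n_1-1=0$, and this class is not needed.
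\end{proof}

\end{document}
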